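\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\op}{\oplus}
\newcommand{\io}{\iota}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pres}[2]{\langle #1:#2\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=11mm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
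\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\begin{document}

\title{Finite presentability of tensor categories\\ and their endomorphism monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a presentation for the endomorphism monoids of a category extends to the whole category whenever any two connected objects are retracts of a third. For the strict tensor categories over $\N$ considered by East, two more generators and two more relations always suffice, and these numbers are best possible. We then answer a question of East by giving necessary and sufficient conditions for a tensor category to be finitely presented.
\end{abstract}

\tableofcontents

\section{Introduction}

For many categories of diagrams, braids and mappings, the endomorphism monoids were presented by generators and relations well before the categories themselves. It is natural to ask how much more information a presentation of the category contains.

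East \cite{East} gave a general method for passing from the monoids to the category, which Clark and East \cite{CE} later applied to wreath products. It concerns categories $\C$ with object set $\N=\{0,1,\ldots\}$ or $\PP=\{1,2,\ldots\}$, in which $n$ is a retract of $n+d$ and morphisms only join objects that are congruent modulo $d$. His first theorem \cite[Theorem 2.17]{East} gives a category presentation, provided that a certain reduction can be derived for all words. His second and third \cite[Theorems 2.19 and 2.20]{East} certify a proposed tensor presentation, provided that all relations of the category presentation can be derived from it. These derivations are carried out separately for each category. East raised two further problems, at the ends of Sections 2.3 and 3.2 of \cite{East}. One is to go back from a presentation of $\C$ to presentations of the monoids. The other is to find necessary and/or sufficient conditions for $\C$ to have a finite tensor presentation. Here we remove the provisos, enlarge the class of categories, and address both problems.

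Some other work is relevant. Liu \cite{Liu} obtained presentations of endomorphism algebras from a tensor presentation whose generators are all endomorphisms. For quantum circuits, relations of unbounded arity are necessary, but bounded arity suffices once auxiliary wires are allowed \cite{CDP,CDPV}; the stable presentations of Section \ref{ss:stable} make a similar use of auxiliary wires. Endomorphism monoids of self-similar objects are closely tied to Thompson's groups \cite{FL,Hines}, and de Witt and Elliott \cite{dWE}, building on an argument of Thompson, proved that a family of such monoids is finitely presented. We also borrow three classical devices: stabilisation by a direct limit, as in the Spanier--Whitehead category; the tensor category of endomorphisms and intertwiners \cite{DR}; and endomorphisms that are idempotent up to conjugation \cite{FH}.

Section \ref{s:C} goes from monoids to categories. Theorem \ref{t:cat} gives a presentation for any category in which connected objects are retracts of a common object, and Proposition \ref{p:sharp} shows that no weaker condition on the retract preorder will do. Now write $\End(\C)$ for the tensor subcategory of all endomorphisms of $\C$. In East's setting over $\N$, Theorem \ref{t:two} turns \emph{any} tensor presentation $\pres XR$ of $\End(\C)$ into the tensor presentation
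\[
\pres{X,\ l,\ r}{R,\ \ lr=\io_0,\ \ r\op\io_1\op l=w}
\]
of $\C$, where $w$ is any term over $X$ with the correct value. Neither of the two counts can be lowered (Proposition \ref{p:opt}). Variations cover East's other settings and several colours. In particular, if connected objects of a tensor category $\C$ over $\N$ are retracts of a common object, then finite presentability passes from $\End(\C)$ to $\C$ (Theorem \ref{t:fp}).

Section \ref{s:F} concerns the converse. In East's setting over $\N$, the category $\C$ is finitely presented \emph{if and only if} $\End(\C)$ is finitely presented up to padding by an idempotent (Theorem \ref{t:stable}). If every object is a retract of one object $Z$, then $\C$ is finitely presented if and only if the endomorphism monoid of $Z$ is (Theorem \ref{t:univ}). Adjoining such an object gives a criterion that needs no connectivity or retraction hypothesis (Theorem \ref{t:all}). Finally, Section \ref{s:E} shows that the padding cannot be dispensed with, even when $\End(\C)$ is finitely generated.

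\section{Categories}\label{s:C}

After fixing notation in Section \ref{ss:pre}, we treat category presentations in Section \ref{ss:cat}, and tensor presentations in Sections \ref{ss:ten} and \ref{ss:var}.

\subsection{Preliminaries}\label{ss:pre}

Categories are small, composition is from left to right, and maps are written on the right. We write $\C_{a,b}$ for the set of morphisms $a\to b$, and $\C_a=\C_{a,a}$ for the endomorphism monoid, with identity $\io_a$. A \emph{morphism of categories} is a functor that is the identity on objects. A \emph{splitting} from $a$ to $b$ is a pair $(\lam,\rho)\in\C_{a,b}\times\C_{b,a}$ with $\lam\rho=\io_a$. If one exists, $a$ is a \emph{retract} of $b$. The map $x\mapsto\rho x\lam$ from $\C_a$ to $\C_b$ is then injective and multiplicative.

A \emph{tensor category} is a strict monoidal category, with product $\op$, whose objects form the free monoid $A^*$ on a finite set $A$ of \emph{colours}. With one colour we say that it is \emph{over $\N$}, and write $I=\io_1$. A tensor category over $\PP$ is regarded as one over $\N$ in which $\io_0$ is the only morphism into or out of $0$.

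A \emph{shift} of $f$ is a morphism $\io_u\op f\op\io_v$. The free tensor category on a digraph $\Delta$ is denoted $\Delta^\circledast$. Its elements are \emph{terms}, and the shifts of edges of $\Delta$ are \emph{layers}. Presentations of tensor categories are tensor presentations unless stated otherwise. We use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The tensor category $\pres\Delta\Xi$ is presented as a category by the layers, subject to the shifts of the relations $\Xi$ and the interchange relations, which swap consecutive layers acting at disjoint positions. (See \cite{Liu} for the linear version.)
\item\label{F2} In a finitely generated monoid or tensor category, every generating set has a finite generating subset. In a finitely presented one, every presentation with finitely many generators has a finite subset of its relations that implies the rest.
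\end{enumerate}
We write $\End(\C)=\bigcup_a\C_a$. By \ref{F1}, a finite presentation of $\End(\C)$ amounts to presenting all the $\C_a$ by the shifts of finitely many generators and relations, together with commutation of disjoint generators. In particular, each $\C_a$ is then finitely presented.

Throughout Section \ref{s:C}, we use the same symbol for a chosen morphism and for a generator that represents it. If $X$ generates the endomorphisms of $\C$, and an expression $w$ evaluates to an endomorphism, then $[w]$ denotes an arbitrarily chosen word or term over $X$ with the same value.

\subsection{First main result: category presentations}\label{ss:cat}

\begin{ass}\label{a:A}
The objects of the category $\C$ carry a preorder $\preceq$ such that:
\begin{enumerate}
\item if $a\preceq b$, then $a$ is a retract of $b$;
\item if $\C_{a,b}\neq\varnothing$, then $a$ and $b$ have a common upper bound.
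\end{enumerate}
\end{ass}

View $\preceq$ as a category with one morphism $a\to b$ whenever $a\preceq b$, and fix a category presentation $\pres\Lambda\Pi$ of it. Given splittings $(\lam_g,\rho_g)$ from $a$ to $b$ for the edges $g:a\to b$ of $\Lambda$, each path $p=g_1\cdots g_n$ has the splitting $\lam_p=\lam_{g_1}\cdots\lam_{g_n}$, $\rho_p=\rho_{g_n}\cdots\rho_{g_1}$. The next lemma generalises the normal forms of \cite[Section 2.3]{East}.

\begin{lemma}\label{l:glue}
Let $\C$ satisfy Assumption \ref{a:A}, and let $\psi:\D\to\C$ be a morphism. Let $\F=\bigcup_a\F_a$, where $\F_a$ is a submonoid of $\D_a$ on which $\psi$ is injective. Suppose splittings $(\lam_g,\rho_g)$ are given in $\D$, with
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho_g\F_a\lam_g\sub\F_b$ for each edge $g:a\to b$ of $\Lambda$,
\item $\rho_p\lam_q,\ \rho_q\lam_p\in\F$ for each $(p,q)\in\Pi$.
\end{enumerate}
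Let $\NN$ be the subcategory generated by $\F$ and all $\lam_g,\rho_g$. Then every element of $\NN$ has the form $\lam_px\rho_q$ with $x\in\F$, and $\psi$ is injective on $\NN$. If $\End(\C)\sub\NN\psi$, then $\NN\psi=\C$.
\end{lemma}

\begin{proof}
For parallel paths, write $p\equiv q$ if $\rho_p\lam_q,\rho_q\lam_p\in\F$. This relation is symmetric, and it is reflexive by (a). It is transitive because $\rho_p\lam_s=(\rho_p\lam_q)(\rho_q\lam_s)$. It is compatible with concatenation by (a), since $\rho_{sp}\lam_{sq}=\rho_p\lam_q$ and $\rho_{ps}\lam_{qs}=\rho_s(\rho_p\lam_q)\lam_s$. As it contains $\Pi$,
\begin{equation}\label{e:par}
\rho_p\lam_q\in\F\qquad\text{for all parallel paths $p,q$.}
\end{equation}
Call $c$ the \emph{apex} of an expression $\lam_px\rho_q$ with $x\in\F_c$. The apex can be raised along any path $s$, because $\lam_px\rho_q=\lam_{ps}(\rho_sx\lam_s)\rho_{qs}$. If two apexes $c,c'$ lie above a common object, then $\C_{c,c'}\ne\varnothing$, so both can be raised to the same object.

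For composable expressions with the same apex, \eqref{e:par} shows that $\lam_px(\rho_q\lam_{p'})x'\rho_{q'}$ has the required form. The generators of $\NN$ have this form, so all its elements do.

Now suppose $f=\lam_px\rho_q$ and $f'=\lam_{p'}x'\rho_{q'}$ have the same image. We may assume that they have the same apex. By \eqref{e:par}, both $\rho_pf\lam_q$ and $\rho_pf'\lam_q$ lie in $\F$. They are therefore equal, and so $f=f'$.

Finally, for $f\in\C_{a,b}$ choose paths $p:a\to c$ and $q:b\to c$. Using the images of the splittings in $\C$, we have $f=\lam_p(\rho_pf\lam_q)\rho_q$, whose middle factor is an endomorphism.
\end{proof}

\begin{lemma}\label{l:inv}
Let $\psi:\D\to\C$ be a morphism that maps a submonoid $K$ of $\D_b$ bijectively onto $\C_b$. Let $(\lam,\rho)$ and $(\lam',\rho')$ be splittings from $a$ to $b$ in $\D$. If $K$ contains $\rho\lam$, $\rho'\lam'$ and $\rho\lam'$, then it contains $\rho'\lam$.
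\end{lemma}

\begin{proof}
Take $y\in K$ with $y\psi=(\rho'\lam)\psi$. Injectivity on $K$ gives $\rho\lam'y=\rho\lam$ and $y=\rho'\lam'y$. The first equation gives $\lam'y=\lam$, and the second then gives $y=\rho'\lam$.
\end{proof}

\begin{thm}\label{t:cat}
Let $\C$ satisfy Assumption \ref{a:A}. Choose presentations $\pres{X_a}{R_a}$ of the monoids $\C_a$ on disjoint alphabets, and a splitting $(\lam_g,\rho_g)$ for each edge $g$ of $\Lambda$. Then $\C$ has a category presentation with generators $\bigcup_aX_a$ and all $\lam_g,\rho_g$, and with relations $\bigcup_aR_a$ and
\begin{align*}
\lam_g\rho_g=\io_a,\quad \rho_gx\lam_g&=[\rho_gx\lam_g]&&\text{for $g:a\to b$ in $\Lambda$ and $x\in X_a\cup\{\io_a\}$,}\\
\rho_p\lam_q&=[\rho_p\lam_q]&&\text{for $(p,q)\in\Pi$.}
\end{align*}
\end{thm}

\begin{proof}
Let $\D$ be the category so presented, $\psi:\D\to\C$ the evaluation morphism, and $\F_a$ the submonoid generated by $X_a$. Since $R_a$ holds in $\D$, $\psi$ maps $\F_a$ bijectively onto $\C_a$. Condition (a) of Lemma \ref{l:glue} holds because $x\mapsto\rho_gx\lam_g$ is multiplicative. Condition (b) follows from the last relations and Lemma \ref{l:inv}. Here $\NN=\D$, so $\psi$ is an isomorphism.
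\end{proof}

\begin{rem}
Under Assumptions 1 and 2 of \cite{East}, we can take $\Lambda$ to have the edges $n\to n+d$, and $\Pi=\varnothing$. The relations $\rho_n\lam_n=w_n$ and $x\lam_n=\lam_nx_+$ used there imply $\rho_nx\lam_n=w_nx_+$. So Theorem \ref{t:cat} contains \cite[Theorem 2.17]{East}. It also shows that Assumption 4(v) of that paper, the reduction mentioned in the introduction, is redundant, as is either half of Assumption 4(iv).
\end{rem}

\begin{prop}\label{p:sharp}
Let $\preceq$ be a preorder in which two elements $b,c$ of one connected component have no common upper bound. Then there is a category, with retract preorder $\preceq$ and the same connected components, that is not generated by its endomorphisms and one-sided units.
\end{prop}

\begin{proof}
Let $S_a=\{x:x\preceq a\}$, with an extra point $*$ added if $b\preceq a$ or $c\preceq a$. For $a,a'$ in the same component, let the morphisms $a\to a'$ be the subsets of $S_a\cap S_{a'}$, composed by intersection. Then $a$ is a retract of $a'$ exactly when $S_a\sub S_{a'}$, that is, when $a\preceq a'$. Every object in a factorisation of $\{*\}:b\to c$ lies above $b$ or above $c$. No object above $b$ is comparable with one above $c$, so some factor joins incomparable objects.
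\end{proof}

\subsection{Second main result: tensor category presentations}\label{ss:ten}

The following is equivalent to Assumptions 1, 2 and 5 of \cite{East}. Assumptions 3, 4 and 6 there concern the choice of presentations, rather than the category.

\begin{ass}\label{a:B}
$\C$ is a tensor category over $\N$ (in which case $k=0$) or over $\PP$ (in which case $k=1$). There is an integer $d\geq1$ such that $\C_{m,n}=\varnothing$ unless $m\equiv n\pmod d$, and there is a splitting $(l,r)$ from $k$ to $k+d$.
\end{ass}

In any tensor category with such a splitting, put $\lam_n=\io_{n-k}\op l$ and $\rho_n=\io_{n-k}\op r$ for $n\geq k$. We apply Lemma \ref{l:glue} with these splittings on the edges $n\to n+d$, and with $\Pi=\varnothing$. When $k=0$, the interchange law gives
\begin{equation}\label{e:k0}
\rho_nx\lam_n=x\op rl,\qquad rl=r\op l=l\op r,\qquad (r\op I)(I\op l)=r\op I\op l,
\end{equation}
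where $x$ is any endomorphism of $n$.

\begin{lemma}\label{l:ten}
Let $\C$ satisfy Assumption \ref{a:B}, and let $\psi:\D\to\C$ be a tensor morphism. Suppose $\D$ is generated as a tensor category by a splitting $(l,r)$ from $k$ to $k+d$ and a tensor subcategory $\F\sub\End(\D)$. Let $\NN$ be the subcategory generated by $\F$ and all $\lam_n,\rho_n$. Suppose that $\psi$ is injective on $\F$, and that
\[
\rho_n\F_n\lam_n\sub\F_{n+d}\quad(n\geq k),\qquad \End(\C)\sub\NN\psi,\qquad (r\op I)(I\op l)\in\NN.
\]
Then $\psi$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{l:glue}, $\psi$ maps $\NN$ bijectively onto $\C$. Put $\al=(r\op I)(I\op l)$ and $\be=(I\op r)(l\op I)$. Since $rl\in\F$, the monoid $\NN_{k+d+1}$ contains $rl\op I$ and $I\op rl$, as well as $\al$. By Lemma \ref{l:inv} it contains $\be$. Hence $\NN$ contains
\begin{equation}\label{e:move}
l\op I=\lam_{k+1}\be\qquad\text{and}\qquad r\op I=\al\rho_{k+1}.
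\end{equation}
The functor $I\op-$ sends generators of $\NN$ to generators, so it preserves $\NN$. By \eqref{e:move}, $\NN$ therefore contains all $\lam_n\op I$ and $\rho_n\op I$, and so $-\op I$ preserves $\NN$ too. Thus $\NN$ is a tensor subcategory, and $\NN=\D$.
\end{proof}

\begin{thm}\label{t:two}
Let $\C$ satisfy Assumption \ref{a:B} over $\N$, and let $\pres XR$ be any presentation of $\End(\C)$. Then $\C$ has presentation
\[
\pres{X,\ l,\ r}{R,\ \ lr=\io_0,\ \ r\op I\op l=[r\op I\op l]}.
\]
\end{thm}

\begin{proof}
Let $\D$ be the tensor category so presented, $\psi:\D\to\C$ the evaluation morphism, and $\F$ the tensor subcategory generated by $X$. Then $\psi$ maps $\F$ bijectively onto $\End(\C)$, and $\al=(r\op I)(I\op l)$ lies in $\F$. By \eqref{e:k0} and Lemma \ref{l:ten}, it suffices to show that $rl\in\F$.

The functor $-\op I$ is injective on $\D$, since $f=\lam_m(f\op\io_d)\rho_n$ for $f\in\D_{m,n}$. Symmetrically, so is $I\op-$. Let $\ve,\be\in\F$ have the same images as $rl$ and $(I\op r)(l\op I)$, respectively. Injectivity on $\F$ gives
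\[
\al(I\op\ve)=\al\qquad\text{and}\qquad\al\be=\ve\op I.
\]
Multiplying the first equation on the left by $l\op I$ gives $I\op l\ve=I\op l$, so $l\ve=l$. Since $(rl\op I)\al=\al$, the second gives $rl\ve\op I=\ve\op I$, so $rl\ve=\ve$. Hence $rl=rl\ve=\ve\in\F$.
\end{proof}

\begin{rem}
For the partition category, the presentations of the partition monoids recalled in \cite[Section 3.2]{East} form a finite presentation of $\End(\C)$ on generators $\sigma,\tau:2\to2$ and $\ve:1\to1$. Adding $l$ and $r$, with $lr=\io_0$ and $r\op I\op l=(\ve\op I)\sigma$, presents the partition category, and no derivations are required.
\end{rem}

\begin{prop}\label{p:opt}
In the setting of Theorem \ref{t:two}, suppose $\C_0$ is trivial and the objects $0$ and $d$ are not isomorphic. Then every presentation of $\C$ that extends $\pres XR$ has at least two more generators and at least two more relations.
\end{prop}

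\begin{proof}
Some generator must have range larger than its domain, and another must have range smaller than its domain.

Let $l',r'$ be terms representing $l,r$. Then $l'r'$ is derivable from $\io_0$, but it is not a term over $X$. In such a derivation, the first new relation to be used is applied to a term $0\to0$ over $X$. All subterms of that term have type $0\to0$, so this relation has type $0\to0$.

Suppose it is the only new relation. As $\C_0$ is trivial, we obtain a tensor morphism $\C\to\C$ by sending the generators in $X$ to identities and the other generators to their own values. This sends every endomorphism to an identity. The images of $l$ and $r$ are then mutually inverse, a contradiction.
\end{proof}

\subsection{Variations on the second main result}\label{ss:var}

\begin{thm}\label{t:P}
Let $\C$ satisfy Assumption \ref{a:B} over $\PP$, and let $\pres XR$ be any presentation of $\End(\C)$ over $\PP$. Then $\C$ is presented by the generators $X,l,r$, the relations $R$, the relations
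\[
lr=I,\qquad rl=[rl],\qquad (r\op I)(I\op l)=[(r\op I)(I\op l)],
\]
and one relation $\rho_nx\lam_n=[\rho_nx\lam_n]$ for each $x:n\to n$ in $X$.
\end{thm}

\begin{proof}
Define $\D$, $\psi$ and $\F$ as before. The multiplicative map $y\mapsto\rho_my\lam_m$ sends $\io_m$ to $\io_{m-1}\op rl$. It sends a layer $\io_p\op x\op\io_q$ to $\io_p\op\rho_nx\lam_n$ if $q=0$, and to $\io_p\op x\op\io_{q-1}\op rl$ if $q\geq1$. All of these lie in $\F$, so Lemma \ref{l:ten} applies.
\end{proof}

\begin{rem}
In the setting of \cite[Theorem 2.20]{East}, the object $0$ is initial, $\C_{m,0}=\varnothing$ for $m\geq1$, and the full subcategory on $\PP$ satisfies Assumption \ref{a:B}. Let $\pres\Delta\Xi$ be the presentation of this subcategory from Theorem \ref{t:P}. Add a generator $U:0\to1$, two relations expressing $I\op U$ and $U\op I$ over $\Delta$, and $U^{\op m}x=U^{\op n}$ for each $x:m\to n$ in $\Delta$. Every layer other than $U$ itself is now equal to a term over $\Delta$. So every term with positive domain equals a term over $\Delta$, and every term $0\to n$ equals $U^{\op n}$. This is therefore a presentation of $\C$.
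\end{rem}

We now allow several colours and a general preorder. Consider layers $\io_u\op g\op\io_v$ and $\io_{u'}\op x\op\io_{v'}$ with a common domain of length $n$. They are \emph{disjoint} if $|u|+|v'|\geq n$ or $|u'|+|v|\geq n$. They form an \emph{overlap} if they are not disjoint, one of $u,u'$ is empty, and one of $v,v'$ is empty. Any non-disjoint pair is a shift of an overlap. In an overlap, $n$ is at most the sum of the lengths of the domains of $g$ and $x$, so each pair $g,x$ has finitely many overlaps.

\begin{thm}\label{t:gen}
Let $\C$ be a tensor category satisfying Assumption \ref{a:A}, with $\preceq$ compatible with $\op$. Let $\pres\Theta\Sigma$ be a tensor presentation of $\preceq$, and $\pres XR$ one of $\End(\C)$. Choose splittings $(\lam_g,\rho_g)$ for $g\in\Theta$, and extend them to terms by composing and tensoring. Then $\C$ is presented by the generators $X$ and all $\lam_g,\rho_g$, with the relations $R$ and
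\begin{align*}
\lam_g\rho_g=\io_a,\quad\rho_g\lam_g&=[\rho_g\lam_g]&&\text{for $g:a\to b$ in $\Theta$,}\\
\rho_p\lam_q&=[\rho_p\lam_q]&&\text{for $(p,q)\in\Sigma$,}\\
\rho_hy\lam_h&=[\rho_hy\lam_h]&&\text{for each overlap of layers $h$ over $\Theta$ and $y$ over $X$.}
\end{align*}
\end{thm}

\begin{proof}
Define $\D$, $\psi$ and $\F$ as before. Let $\pres\Lambda\Pi$ be the category presentation of $\preceq$ given by \ref{F1}, so that $\NN=\D$ in Lemma \ref{l:glue}.

For condition (a), let $h\in\Lambda$, and note that $\rho_h\lam_h\in\F$. Let $y$ be a layer over $X$ with the same domain as $h$. If $h$ and $y$ are disjoint, then up to symmetry $h=h'\op\io$ and $y=\io\op y'$, where both products are divided at the same position. In this case $\rho_hy\lam_h=\rho_{h'}\lam_{h'}\op y'\in\F$. Otherwise $\rho_hy\lam_h\in\F$ by a shift of an overlap relation. Multiplicativity now gives (a).

If $(p,q)\in\Pi$ is an interchange relation, then $(\lam_p,\rho_p)=(\lam_q,\rho_q)$, and (b) follows from (a). If it is a shift of a relation from $\Sigma$, then $\rho_p\lam_q\in\F$, and (b) follows from Lemma \ref{l:inv}.
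\end{proof}

With one colour, a finite presentation of the preorder is always available.

\begin{lemma}\label{l:pre}
Every preorder $\preceq$ on $\N$ that is compatible with addition is finitely presented as a tensor category.
\end{lemma}

\begin{proof}
For $B\geq1$, take an edge $g_{m,n}$ for each $m\preceq n$ with $|m-n|\leq B$. Impose $g_{m,m}=\io_m$, and $g_{a,b}g_{b,c}=g_{a,c}$ whenever all three edges exist. We claim that for some $B$ these relations identify all parallel paths. The lemma follows from this. Indeed, the edges and the relations are translates of finitely many of them. Take these as tensor generators and relations, read translation by $1$ as $I\op-$, and add $g\op I=I\op g$ for each generator $g$.

The claim is trivial if $\preceq$ is equality, so assume that it is not.

\medskip\noindent\textbf{Case 1.} Suppose $m\preceq n$ implies $m\leq n$. Choose $K\geq0$ and $s\geq1$ with $K\preceq K+s$. Call a pair $m\preceq n$ \emph{reducible} if $n-s\geq K$ and $m\preceq n-s$.

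The differences $n-m$ of the irreducible pairs are bounded. Otherwise there are irreducible pairs $(m,m+\delta)$ and $(m',m'+\delta')$ with $m\leq m'$, $K\leq\delta<\delta'$ and $\delta\equiv\delta'\pmod s$. But then $m'\preceq m'+\delta\preceq m'+\delta'-s$, so the second pair is reducible.

Let $B_0\geq s$ be a bound, and put $B=2B_0$. For $m\preceq n$, define a path $c_{m,n}$ to be $g_{m,n}$ if the pair is irreducible, and $c_{m,n-s}g_{n-s,n}$ otherwise. By induction on $n$, each edge $g_{m,n}$ equals $c_{m,n}$ modulo the relations. So it is enough to consider paths whose edges have difference at most $B_0$. For such an edge $g_{a,m}$, we show that $g_{a,m}c_{m,n}=c_{a,n}$. If $(m,n)$ is irreducible, both sides equal $g_{a,n}$. If it is reducible, then so is $(a,n)$, and we use induction on $n$. Hence every path from $a$ to $n$ equals $c_{a,n}$.

\medskip\noindent\textbf{Case 2.} If $m\preceq n$ implies $m\geq n$, apply Case 1 to the opposite preorder.

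\medskip\noindent\textbf{Case 3.} Otherwise, a common multiple $s$ of an upward and a downward step satisfies $n\preceq n+s\preceq n$ for all $n\geq K$, for some $K$. Put $B=K+s$. Let $t_n$ be the path from $n$ that subtracts $s$ until it reaches an object $\bar n<B$. It is invertible modulo the relations.

Each edge satisfies $g_{m,n}=t_mg_{\bar m,\bar n}t_n^{-1}$, by induction on $m+n$. This is trivial if $m,n<B$. If $n\geq\max(m,B)$, use $g_{m,n}=g_{m,n-s}g_{n-s,n}$, and argue dually if $m\geq\max(n,B)$. All related pairs below $B$ are joined by edges, so every path from $m$ to $n$ equals $t_mg_{\bar m,\bar n}t_n^{-1}$.
\end{proof}

Applying Theorem \ref{t:gen} and Lemma \ref{l:pre} to the retract preorder gives the following.

\begin{thm}\label{t:fp}
Let $\C$ be a tensor category over $\N$ or $\PP$ in which any two objects joined by a morphism are retracts of a common object. If $\End(\C)$ is finitely presented, then so is $\C$. \qed
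\end{thm}

The hypothesis cannot be omitted: the free tensor category on infinitely many edges $1\to2$ has trivial endomorphism monoids.

\section{Finite presentability}\label{s:F}

We now give conditions that are both necessary and sufficient. Section \ref{ss:stable} treats East's categories over $\N$, Section \ref{ss:univ} treats categories with a largest object, and Section \ref{ss:all} reduces the general case to the latter.

\subsection{Third main result: stable presentations}\label{ss:stable}

In this section $\C$ satisfies Assumption \ref{a:B} over $\N$, and $e=rl\in\C_d$. Let $X$ be a set of loops with a tensor morphism $X^\circledast\to\End(\C):u\mapsto\bar u$. Let $R$ be a set of relations that hold under this morphism, and let $\ve$ be a term with $\bar\ve=e$. We call $\pres XR$ a \emph{stable presentation} of $\End(\C)$ if:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} for each $f\in\End(\C)$, we have $f\op e^{\op j}=\bar u$ for some $j\geq0$ and $u\in X^\circledast$;
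\item\label{S2} whenever $\bar u=\bar v$, the relations $R$ imply $u\op\ve^{\op j}=v\op\ve^{\op j}$ for some $j\geq0$.
\end{enumerate}
This notion involves only $\End(\C)$ and $e$. An ordinary presentation is one for which $j=0$ always works.

\begin{lemma}\label{l:st}
Let $\pres XR$ be a stable presentation of $\End(\C)$, and choose $j$ and $w\in X^\circledast$ with $\bar w=r\op I\op l\op e^{\op j}$. Then $\C$ has presentation
\[
\pres{X,\ l,\ r}{R,\ \ lr=\io_0,\ \ rl=\ve,\ \ r\op I\op l\op\ve^{\op j}=w}.
\]
\end{lemma}

\begin{proof}
Define $\D$, $\psi$ and $\F$ as in the proof of Theorem \ref{t:two}. For $f\in\D_n$ and $i\geq0$ we have
\[
f=(\io_n\op l^{\op i})(f\op\ve^{\op i})(\io_n\op r^{\op i}),
\]
and the same holds in $\C$. So \ref{S2} shows that $\psi$ is injective on $\F$, \ref{S1} shows that $\End(\C)\sub\NN\psi$, and the last relation shows that $r\op I\op l\in\NN$. Also $\rho_nx\lam_n=x\op\ve\in\F$ for $x\in\F_n$. Now apply Lemma \ref{l:ten}.
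\end{proof}

For the converse, we need to know that $l$ and $r$ create no equalities beyond those visible after padding. Given endomorphisms $\ve$ of $d$ and $\al,\be$ of $d+1$, define endomorphisms $\al_q,\be_q$ of $d+q$ by
\[
\al_0=\be_0=\ve,\qquad\al_{q+1}=(\al\op\io_q)(I\op\al_q),\qquad\be_{q+1}=(I\op\be_q)(\be\op\io_q).
\]
Consider the following relations, where $x:n\to n$ ranges over a set $X$ of endomorphisms:
\begin{gather}
\ve^2=\ve,\qquad\al\be=\ve\op I,\qquad\be\al=I\op\ve,\qquad\al\be\al=\al,\qquad\be\al\be=\be,\tag{K1}\label{K1}\\
(\io_d\op\ve)\al_d=\ve\op\ve=\be_d(\io_d\op\ve),\tag{K2}\label{K2}\\
(\io_d\op x)\al_n=\al_n(x\op\io_d),\qquad\be_n(\io_d\op x)=(x\op\io_d)\be_n.\tag{K3}\label{K3}
\end{gather}
By \eqref{e:k0}, they hold in $\C$ for $\ve=e$, $\al=r\op I\op l$ and $\be=l\op I\op r$, since then $\al_q=r\op\io_q\op l$ and $\be_q=l\op\io_q\op r$.

\begin{lemma}\label{l:model}
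Let $\F$ be a tensor category over $\N$ generated by a set $X$ of endomorphisms, with elements $\ve,\al,\be$ satisfying \eqref{K1}--\eqref{K3}. Form $\D$ by adjoining generators $l:0\to d$ and $r:d\to0$, and relations $lr=\io_0$, $rl=\ve$ and $r\op I\op l=\al$. If $u,v\in\F$ are equal in $\D$, then $u\op\ve^{\op j}=v\op\ve^{\op j}$ in $\F$ for some $j$.
\end{lemma}

\begin{proof}
The hypotheses are preserved by reversing composition and exchanging $\al$ with $\be$, so each identity below has a dual.

\medskip\noindent\textbf{Step 1: identities in $\F$.} By \eqref{K1}, $(\ve\op I)\al=\al=\al(I\op\ve)$. Hence $\al_1=\al$ and $(\ve\op\io_q)\al_q=\al_q$. Induction on $p$ gives the first of the following identities, and induction on $q$ gives the others:
\begin{equation}\label{e:al}
\al_{p+q}=(\al_p\op\io_q)(\io_p\op\al_q),\qquad\al_q\be_q=\ve\op\io_q,\qquad\be_q\al_q=\io_q\op\ve.
\end{equation}
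In particular $\al_p=\al_p(\io_p\op\ve)$. The elements $x$ satisfying \eqref{K3} include the identities and are closed under composition. They are closed under $\op$ by \eqref{e:al} and its dual. So \eqref{K3} holds for all $x\in\F$.

For $N=n+jd$, put $\ve_{n,N}=\io_n\op\ve^{\op j}$. We claim that
\begin{equation}\label{e:pad}
\al_n\op\ve^{\op j}=(\io_d\op\ve_{n,N})\al_N=\al_N(\ve_{n,N}\op\io_d).
\end{equation}
The second equality is \eqref{K3}, and the first is trivial for $j=0$. Assume the first for $j$, and put $\gamma=\al_n\op\ve^{\op j}$, so that $\gamma(\io_N\op\ve)=\gamma$. By \eqref{e:al} and \eqref{K2},
\[
(\io_d\op\ve_{n,N+d})\al_{N+d}=(\gamma\op\ve)(\io_N\op\al_d)=(\gamma\op\io_d)(\io_N\op\ve\op\ve)=\gamma\op\ve.
\]
This proves the claim.

\medskip\noindent\textbf{Step 2: a category on which $\D$ will act.} Define a category $\K$ with object set $\N$ as follows. If $m\not\equiv n\pmod d$, then $\K_{m,n}=\varnothing$. Otherwise $\K_{m,n}$ is the direct limit of the sets $\ve_{m,N}\F_N\ve_{n,N}$ along the maps $f\mapsto f\op\ve$, where $N\geq m,n$ and $N\equiv m\pmod d$. We compose by multiplying representatives at a common level $N$. This is well defined because $\ve$ is idempotent, and $\ve_{n,N}$ represents the identity at $n$.

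The operation $I\op-$ induces a functor $S:\K\to\K$, with $n\mapsto n+1$ on objects. Let $\mathcal H$ be the tensor category over $\N$ whose morphisms $m\to n$ are the natural transformations $S^m\to S^n$, with horizontal composition as tensor product. Such a transformation $\xi$ has components $\xi_q\in\K_{m+q,n+q}$, and
\[
(\xi\op I)_q=\xi_{q+1},\qquad(I\op\xi)_q=I\op\xi_q.
\]
By the interchange law, $u\mapsto(u\op\io_q)_q$ is a tensor morphism $\F\to\mathcal H$.

\medskip\noindent\textbf{Step 3: the action of $l$ and $r$.} Since $\al_q=\al_q\ve_{q,q+d}$, the element $\al_q$ represents a morphism $d+q\to q$ of $\K$. These morphisms form a natural transformation $S^d\to S^0$. Indeed, let $f\in\ve_{m,N}\F_N\ve_{n,N}$, where $N=m+id=n+jd$. Then \eqref{e:pad} and \eqref{K3} give
\[
(\io_d\op f)(\al_n\op\ve^{\op j})=(\io_d\op f)\al_N=\al_N(f\op\io_d)=\al_N(f\op\ve)=(\al_m\op\ve^{\op i})(f\op\ve),
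\]
which is the naturality square at level $N+d$. Dually, the $\be_q$ form a natural transformation $S^0\to S^d$.

Send $r\mapsto(\al_q)_q$ and $l\mapsto(\be_q)_q$. By \eqref{e:al}, the $q$-th component of $lr$ is $\io_q\op\ve$, which is the identity of $q$ in $\K$. That of $rl$ is $\ve\op\io_q$. That of $(r\op I)(I\op l)$ is
\[
\al_{q+1}(I\op\be_q)=(\al\op\io_q)(I\op\ve\op\io_q)=\al\op\io_q.
\]
So the three relations hold, and $\F\to\mathcal H$ extends to $\D$. If $u,v\in\F_n$ are equal in $\D$, their components at $0$ are equal in $\K_n$. This is the required conclusion.
\end{proof}

\begin{thm}\label{t:stable}
Let $\C$ satisfy Assumption \ref{a:B} over $\N$. Then $\C$ is finitely presented if and only if $\End(\C)$ has a finite stable presentation.
\end{thm}

\begin{proof}
One direction is Lemma \ref{l:st}. Conversely, let $\C$ be finitely presented. Every morphism is a composite of one endomorphism with some of the $\lam_n,\rho_n$. So $\C$ is generated by $l$, $r$ and a finite set $X$ of endomorphisms. We include in $X$ letters $\ve,\al,\be$ with values $e$, $r\op I\op l$ and $l\op I\op r$.

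Apply Lemma \ref{l:glue} with $\D=\C$, and with $\F$ the image of $X^\circledast$. By \eqref{e:move} and the lines following it, $\NN$ is a tensor subcategory, so $\NN=\C$. Thus each $f\in\C_n$ has the form $(\io_n\op l^{\op j})\bar u(\io_n\op r^{\op j})$. It follows that
\[
f\op e^{\op j}=(\io_n\op e^{\op j})\bar u(\io_n\op e^{\op j}),
\]
which proves \ref{S1}.

Hence $X$, with all valid relations over $X$, is a stable presentation. By Lemma \ref{l:st} and \ref{F2}, there is a finite set $R$ of valid relations over $X$ such that $\C$ has presentation
\[
\pres{X,\ l,\ r}{R,\ \ lr=\io_0,\ \ rl=\ve,\ \ r\op I\op l=\al}.
\]
Add the finitely many relations \eqref{K1}--\eqref{K3} to $R$. Lemma \ref{l:model}, applied to the tensor category $\pres XR$, now gives \ref{S2}.
\end{proof}

\subsection{Fourth main result: a single endomorphism monoid}\label{ss:univ}

\begin{ass}\label{a:C}
$\C$ is a tensor category with colour set $A$, and every object is a retract of a fixed object $Z\in A^*$.
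\end{ass}

Write $M=\C_Z$ and $1=\io_Z$. Choose a splitting $(\eta,\zeta)$ from the empty word $\varnothing$ to $Z$, and splittings $(l_a,r_a)$ from $Za$ to $Z$ for $a\in A$. For $u\in A^*$, define splittings $(l_u,r_u)$ from $Zu$ to $Z$, and $(\lam_u,\rho_u)$ from $u$ to $Z$, by $l_\varnothing=r_\varnothing=1$ and
\[
l_{ua}=(l_u\op\io_a)l_a,\qquad r_{ua}=r_a(r_u\op\io_a),\qquad\lam_u=(\eta\op\io_u)l_u,\qquad\rho_u=r_u(\zeta\op\io_u).
\]
Put $e=\zeta\eta\in M$. For $x\in M$ and $f\in\C_{u,v}$, define elements of $M$ by
\[
x\theta_u=r_u(x\op\io_u)l_u\qquad\text{and}\qquad\wt f=r_u(1\op f)l_v.
\]
Each $\theta_u$ is a semigroup endomorphism of $M$. Since $l_{uv}=(l_u\op\io_v)l_v$, and dually, we have $\theta_{uv}=\theta_u\theta_v$. For $f:u\to v$, $g:v\to w$ and $f':u'\to v'$, the definitions and the interchange law give
\begin{gather}
(x\theta_u)\wt f=r_u(x\op f)l_v=\wt f(x\theta_v),\label{e:u1}\\
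\wt{\io_u}=1\theta_u,\qquad\wt{fg}=\wt f\,\wt g,\qquad\wt{f\op f'}=(\wt f\theta_{u'})\wt{f'},\label{e:u2}\\
\lam_u\wt f\rho_v=f,\qquad\rho_uf\lam_v=(e\theta_u)\wt f.\label{e:u3}
\end{gather}
These use only that $(\eta,\zeta)$ and the $(l_a,r_a)$ are splittings. The next lemma is immediate from \eqref{e:u2} and \eqref{e:u3}.

\begin{lemma}\label{l:K}
Let $\Delta$ generate $\C$. Let $K$ be a subsemigroup of $M$ that contains $1$, $e$ and all $\wt y$ $(y\in\Delta)$, and is closed under all $\theta_a$ $(a\in A)$. Then $\rho_uf\lam_v\in K$ for every $f\in\C_{u,v}$. \qed
\end{lemma}

Define a further semigroup endomorphism $T$ of $M$ by $xT=\rho_{ZZZ}(1\op x\op1)\lam_{ZZZ}$.

\begin{lemma}\label{l:T}
Let $\theta$ be $\theta_a$ or $T\theta_a$, where $a\in A$. Then there are $c,c'\in M$ such that, for all $x\in M$,
\[
x\theta=c(xT)c',\qquad(xT)c'c=c'c(xT),\qquad cc'c=c.
\]
\end{lemma}

\begin{proof}
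In both cases $x\theta=\rho(\io_u\op x\op\io_v)\lam$, for some $u,v\in A^*$ and some splitting $(\lam,\rho)$ from $uZv$ to $Z$. Take
\[
c=\rho(\lam_u\op1\op\lam_v)\lam_{ZZZ}\qquad\text{and}\qquad c'=\rho_{ZZZ}(\rho_u\op1\op\rho_v)\lam.
\]
The first identity follows by cancellation. The others hold because $c'c=\rho_{ZZZ}(\rho_u\lam_u\op1\op\rho_v\lam_v)\lam_{ZZZ}$ and $cc'=\rho\lam$.
\end{proof}

\begin{lemma}\label{l:cover}
Let $X$ be a finite semigroup generating set of $M$. Lift $T$ and the $\theta_a$ to endomorphisms of the free semigroup $X^+$. Then any finite set of relations over $X$ that hold in $M$ lies in a finite set $Q$ of such relations whose generated congruence is preserved by every $\theta_a$.
\end{lemma}

\begin{proof}
For each $\theta$ in Lemma \ref{l:T}, choose words for $c$ and $c'$, and add the three identities, for $x\in X$, to the given set. Call the result $Q_1$, put $Q=Q_1\cup Q_1T$, and let $\sim$ be the congruence generated by $Q$. Then $w\theta\sim c(wT)c'$ for every $w\in X^+$, by induction on length, since
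\[
c(w_1T)c'c(w_2T)c'\sim cc'c((w_1w_2)T)c'\sim c((w_1w_2)T)c'.
\]
So for $(u,v)\in Q_1$ we have $u\theta\sim c(uT)c'\sim c(vT)c'\sim v\theta$. Taking $\theta=\theta_a$ and $\theta=T\theta_a$ shows that $\theta_a$ maps both $Q_1$ and $Q_1T$ into $\sim$.
\end{proof}

\begin{thm}\label{t:univ}
Under Assumption \ref{a:C}, the tensor category $\C$ is finitely generated (respectively, finitely presented) if and only if the monoid $\C_Z$ is.
\end{thm}

\begin{proof}
\textbf{From $M$ to $\C$.} Let $M=\pres XR$. Since $f=\lam_u(\rho_uf\lam_v)\rho_v$, the set
\[
\Delta=X\cup\{\eta,\zeta\}\cup\{l_a,r_a:a\in A\}
\]
generates $\C$. Let $\D$ be presented by $\Delta$, with the relations $R$, $\eta\zeta=\io_\varnothing$ and $l_ar_a=\io_{Za}$, and with relations equating each of the terms
\[
e,\qquad x\theta_a\quad(x\in X\cup\{1\},\ a\in A),\qquad\wt y\quad(y\in\Delta)
\]
to a word over $X$ of the same value. This presentation is finite if $\pres XR$ is. The submonoid $K$ of $\D_Z$ generated by $X$ maps bijectively onto $M$, and Lemma \ref{l:K} applies to it in $\D$. So if $f,f'\in\D_{u,v}$ have the same value in $\C$, then $\rho_uf\lam_v=\rho_uf'\lam_v$, whence $f=f'$. Thus $\D\cong\C$.

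\medskip\noindent\textbf{From $\C$ to $M$: generators.} Let $\Delta$ be a finite generating set of $\C$. Let $Y$ consist of $1,e,\lam_Z,\rho_Z$, the $\wt y$ for $y\in\Delta$, and the finitely many elements $c,c'$ from Lemma \ref{l:T}. By that lemma, the subsemigroup $K$ generated by $Y\cup YT$ is closed under each $\theta_a$. By Lemma \ref{l:K}, it contains $\lam_Z(\rho_Zf\lam_Z)\rho_Z=f$ for every $f\in M$.

\medskip\noindent\textbf{From $\C$ to $M$: relations.} Let $\pres\Delta\Xi$ be a finite presentation of $\C$. Take a finite semigroup generating set $X$ of $M$ containing $1$, and lift $T$ and the $\theta_a$ to $X^+$. Composing these lifts gives lifts of all $\theta_u$, with $\theta_\varnothing$ the identity. Fix words for $e,\lam_Z,\rho_Z$ and for each $\wt y$ $(y\in\Delta)$, denoted by the same symbols.

Read recursively, \eqref{e:u2} assigns a word $\wt t\in X^+$ to each formal expression $t$ built from $\Delta$ and identities by composition and $\op$. If $t$ has value $f$, then this word has value $\wt f$. Write the relations in $\Xi$ as pairs of formal expressions, and for $x\in X$ choose an expression $t_x$ with value $x$. By \eqref{e:u1}--\eqref{e:u3}, the following finitely many relations hold in $M$:
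\begin{enumerate}
\item $1x=x=x1$, for $x\in X$;
\item $(1\theta_u)\wt y=\wt y$ and $(x\theta_u)\wt y=\wt y(x\theta_v)$, for $y:u\to v$ in $\Delta$ and $x\in X$;
\item $\wt s=\wt t$, for $(s,t)\in\Xi$;
\item $\lam_Z\rho_Z=1$ and $\rho_Z\lam_Z=e\theta_Z$;
\item $x=\lam_Z\wt{t_x}\rho_Z$, for $x\in X$.
\end{enumerate}
Enlarge them to a finite set $Q$ as in Lemma \ref{l:cover}, and let $M'$ be the semigroup presented by $X$ and $Q$. It is a finitely presented monoid, it carries semigroup endomorphisms $\theta_u$, and it has a natural surjection $\pi:M'\to M$. We show that $\pi$ is injective.

Define a category $\mathcal I$ with object set $A^*$ by
\[
\mathcal I_{u,v}=\{m\in M':(1\theta_u)m=m,\ \ (x\theta_u)m=m(x\theta_v)\text{ for all }x\in M'\}.
\]
Composition is multiplication, and the identity at $u$ is $1\theta_u$. For $m:u\to v$ and $m':u'\to v'$, put $m\op m'=(m\theta_{u'})m'\in\mathcal I_{uu',vv'}$. This operation is associative, has unit $1\in\mathcal I_\varnothing$, and preserves identities. For $n:v\to w$ and $n':v'\to w'$ we have
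\[
(m\op m')(n\op n')=(m\theta_{u'})m'(n\theta_{v'})n'=(m\theta_{u'})(n\theta_{u'})m'n'=mn\op m'n'.
\]
So $\mathcal I$ is a tensor category. By (ii) and (iii), $y\mapsto\wt y$ defines a tensor morphism $H:\C\to\mathcal I$.

Define $\sigma:M\to M'$ by $f\sigma=\lam_Z(fH)\rho_Z$. Since $fH\in\mathcal I_Z$, it commutes with $e\theta_Z=\rho_Z\lam_Z$. Hence, by (iv),
\[
(f\sigma)(g\sigma)=\lam_Z\rho_Z\lam_Z(fH)(gH)\rho_Z=(fg)\sigma.
\]
By (v), the homomorphism $\pi\sigma$ fixes every generator of $M'$. So it is the identity, and $\pi$ is injective.
\end{proof}

\subsection{Arbitrary tensor categories}\label{ss:all}

Let $\C$ be any tensor category, with colour set $A$. Form $\wh\C$ by freely adjoining a new colour $Z$, a splitting $(\eta,\zeta)$ from $\varnothing$ to $Z$, and splittings $(l_a,r_a)$ from $Za$ to $Z$ for $a\in A\cup\{Z\}$. That is, we add these generators to any presentation of $\C$, with the relations $\eta\zeta=\io_\varnothing$ and $l_ar_a=\io_{Za}$. Define the monoid
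\[
M(\C)=\wh\C_Z.
\]

\begin{lemma}\label{l:env}
The natural functor $\C\to\wh\C$ is injective. If a subset $\Delta\sub\C$ generates $\wh\C$ together with the adjoined splittings, then $\Delta$ generates $\C$.
\end{lemma}

\begin{proof}
Recursively, a \emph{list} is a finite sequence, possibly empty, whose entries are colours from $A$ or lists. Let $S_Z$ be the set of all lists, and let $S_a=\{a\}$ for $a\in A$. For a word $u=a_1\cdots a_n$ over $A\cup\{Z\}$, let $S_u$ be the set of tuples $(s_1,\ldots,s_n)$ with $s_i\in S_{a_i}$. Erasing all brackets from $s\in S_u$ gives a word $s^\flat\in A^*$.

Define a tensor category $\mathcal L$ with colours $A\cup\{Z\}$. A morphism $u\to v$ is a partial map $\phi:S_u\to S_v$, together with a \emph{label} in $\C_{s^\flat,(s\phi)^\flat}$ for each $s$ in its domain. To compose, we compose partial maps and labels. To tensor, we concatenate tuples and tensor the labels.

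Send $f\in\C_{u,v}$ to the map between the singletons $S_u$ and $S_v$ with label $f$. Send $\eta$ to the map that selects the empty list, and $l_a$ to the map that appends an entry to a list. These two maps are injective and preserve $\flat$, and we give them identity labels. Send $\zeta$ and $r_a$ to their partial inverses. This defines a tensor morphism $\wh\C\to\mathcal L$ that separates the elements of $\C$. Under the second hypothesis, all labels in its image lie in the tensor subcategory generated by $\Delta$. Every element of $\C$ occurs as such a label.
\end{proof}

\begin{thm}\label{t:all}
An arbitrary tensor category $\C$ is finitely generated (respectively, finitely presented) if and only if the monoid $M(\C)$ is.
\end{thm}

\begin{proof}
The splittings $(\lam_u,\rho_u)$ of Section \ref{ss:univ} show that $\wh\C$ satisfies Assumption \ref{a:C}. By Theorem \ref{t:univ}, it suffices to compare $\C$ with $\wh\C$. Both properties clearly pass from $\C$ to $\wh\C$.

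If $\wh\C$ is finitely generated, then \ref{F2} and Lemma \ref{l:env} give a finite generating set $\Delta$ of $\C$. Suppose that $\wh\C$ is also finitely presented. By \ref{F2}, there is a finite set $\Xi$ of valid relations over $\Delta$ such that, with $\D=\pres\Delta\Xi$, the morphism $\wh\D\to\wh\C$ is an isomorphism. By Lemma \ref{l:env}, the composite $\D\to\wh\D\to\wh\C$ is injective. It factors through the surjection $\D\to\C$, which is therefore an isomorphism.
\end{proof}

\begin{rem}
Theorem \ref{t:all} covers every category in East's question, but $M(\C)$ is an endomorphism monoid of an enlargement of $\C$. Theorem \ref{t:stable} uses only the endomorphism monoids of $\C$ itself. We have not proved an analogue of the latter over $\PP$.
\end{rem}

\section{A labelled Temperley--Lieb category}\label{s:E}

East observed, using binary relations, that generators for a category need not yield comparably small generating sets for its endomorphism monoids \cite[Section 2.3]{East}. We now show that the converse of Theorem \ref{t:fp} also fails at the level of relations.

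\subsection{The monoid of labels}

Let $G$ be the free abelian group on $x,y$, and let $\phi$ be the automorphism $x\mapsto y$, $y\mapsto xy$. Then $g\phi^2=g(g\phi)$ for all $g\in G$, and the orbit $\Omega=\{x\phi^n:n\in\mathbb Z\}$ is infinite. For $O\sub G$, let $M_O$ be the monoid with generating set $Y=\{x^{\pm1},y^{\pm1},a,b,z\}$, subject to the relations of $G$, relations making $z$ a zero, and
\[
ga=a,\quad bg=b\quad(g=x^{\pm1},y^{\pm1}),\qquad a^2=b^2=ba=z,\qquad agb=z\quad(g\in O).
\]
Put $M=M_\Omega$. The relations show that $M=G\cup aG\cup Gb\cup aGb\cup\{z\}$.

\begin{lemma}\label{l:M}
The monoid $M$ is not finitely presented.
\end{lemma}

\begin{proof}
The monoid $M_O$ acts by partial maps on $G\sqcup\{p,q\}$. The group $G$ acts on itself by multiplication and fixes $p$ and $q$. The map $a$ is defined only at $p$, with value $1\in G$. The map $b$ is defined only on $G\setminus O$, with value $q$. The map $z$ is empty. This shows that $agb\neq z$ in $M_O$ for $g\notin O$. So no finite subset of the relations of $M$ implies the rest, and \ref{F2} applies.
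\end{proof}

Extend $\phi$ to an automorphism of $M$ fixing $a,b,z$. Let $*$ be the anti-automorphism of $M$ that fixes $z$ and each element of $G$, and exchanges $a$ and $b$. Both maps respect the relations, and they commute. Define an anti-automorphism $\theta$ by $m\theta=m^*\phi$, and lift it to an anti-endomorphism of the free monoid on $Y$.

\subsection{The category}

Let $\C$ be the tensor category over $\N$ with generators $m:1\to1$ for $m\in Y$, $l:0\to2$ and $r:2\to0$. Its relations are the finitely many relations of $M_{\{x\}}$, together with
\begin{gather}
lr=\io_0,\qquad(I\op l)(r\op I)=I=(l\op I)(I\op r),\tag{L1}\label{L1}\\
l(m\op I)=l(I\op m\theta),\qquad(I\op m)r=(m\theta\op I)r\qquad(m\in Y),\tag{L2}\label{L2}\\
l(m\op I)r=\io_0\qquad(m=a,b,z).\tag{L3}\label{L3}
\end{gather}
The relations \eqref{L1} present the Temperley--Lieb category $\TL$ of planar pairings, in which closed loops are discarded. Each monoid $\TL_n$ is generated by shifts of $rl$. Both facts can be found in \cite[Section 3.4]{East}.

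\begin{thm}\label{t:ex}
The tensor category $\C$ is finitely presented, and satisfies Assumption \ref{a:B} over $\N$ with $d=2$. The tensor category $\End(\C)$ is finitely generated. However, $\C_1\cong M$, so neither $\C_1$ nor $\End(\C)$ is finitely presented.
\end{thm}

\begin{proof}
The first sentence is clear from the presentation.

\medskip\noindent\textbf{Step 1: a homomorphism $M\to\C_1$.} By interchange, \eqref{L2} holds for all words $m$ over $Y$. By \eqref{L1}, an element $f\in\C_1$ can be recovered from $l(f\op I)$, and also from $l(I\op f)$. So for words $u,v$ over $Y$, we have $u=v$ in $\C$ if and only if $u\theta=v\theta$ in $\C$. In particular, $agb=z$ holds if and only if $a(g\phi)b=z$ does. Starting from $g=x$, we obtain all the relations of $M$. As $\theta$ is bijective on $M$, \eqref{L2} now allows any element of $M$ to slide around a cup or cap in either direction, changing by $\theta^{\pm1}$.

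\medskip\noindent\textbf{Step 2: loops.} Put $o(m)=l(m\op I)r$ for $m\in M$. By \eqref{L2}, $o(mm')=o(m'(m\theta^2))$. Hence, for $g\in G$,
\[
o(1)=o(g^{-1}(g\phi^2))=o(g\phi),\qquad o(a)=o(ga)=o(a(g\phi^2)),
\]
and similarly $o(gb)=o(b)$ and $o(agb)=o(gba)=o(z)$. By \eqref{L1} and \eqref{L3}, $o(m)=\io_0$ for all $m\in M$.

\medskip\noindent\textbf{Step 3: normal forms.} We claim that every morphism has the form $ptq$, where $t$ comes from $\TL$, and $p,q$ are tensor products of elements of $M$. This form is clearly preserved on multiplying on the right by a shift of $l$ or of an element of $Y$.

Consider a shift of $r$ at positions $i,i+1$. Use \eqref{L2} to combine the two factors of $q$ at these positions into one element $m$ at position $i$, and move the other factors past $r$. If $t$ pairs its lower points $i$ and $i+1$, then $t$ ends with the corresponding shift of $l$. This produces a loop $o(m)$, which disappears by Step 2. Otherwise, slide $m$ along its string in $t$ to the other end. That end is either an upper point or a lower point other than $i,i+1$, so the label is absorbed into $p$ or into the new $q$. This proves the claim.

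It follows that $\End(\C)$ is generated by $Y\cup\{rl\}$. Since $\TL_1$ is trivial, it also follows that $M\to\C_1$ is surjective.

\medskip\noindent\textbf{Step 4: injectivity.} Let $M'=M\rtimes\langle s\rangle$, where $s$ has infinite order and $s^{-1}ms=m\phi$. Extend $*$ to an involution of $M'$ by $s^*=s^{-1}$, and note that $m\theta=s^{-1}m^*s$. Consider the tensor category of Temperley--Lieb diagrams in which each oriented string has a label in $M'$, and reversing the orientation applies $*$. In a composite, labels are multiplied along strings and loops are discarded.

Send $m\in Y$ to the vertical string labelled $m$ downwards. Send $l$ and $r$ to the arcs labelled $s$ and $s^{-1}$, respectively, from left to right. The two zigzags in \eqref{L1} have labels $s^{-1}s$ and $ss^{-1}$. The relations \eqref{L2} become $m^*s=s(m\theta)$ and $s^{-1}m^*=(m\theta)s^{-1}$, which hold. The remaining relations are clear. So we obtain a tensor morphism on $\C$, and its composite with $M\to\C_1$ is the inclusion $M\to M'$.

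Thus $\C_1\cong M$, which is not finitely presented by Lemma \ref{l:M}. By \ref{F1}, neither is $\End(\C)$.
\end{proof}

\end{document}
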